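\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\oT}{\overline{\mathbb{T}}}
\newcommand{\oA}{\overline{\mathbb{A}}}
\newcommand{\oH}{\overline{H}}
\newcommand{\bl}{\bar{\lambda}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\sel}{Sel}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
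\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[A 2-adic Kida-type formula for all signs]
{A 2-Adic Kida-Type Formula for All Signs over Real and Imaginary Quadratic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an elliptic curve $E/\Q$ that is supersingular at $2$, Adachi proved a Kida-type formula for the chromatic Selmer groups over a real quadratic field unramified at $2$, with equal signs at the primes above $2$. We extend it to every quadratic field unramified at $2$ and every choice of signs. For mixed signs the formula contains a new term. This is either the valuation of a sum of local heights in $\F_2((T))$, or a classical Iwasawa invariant of a cubic field. Under Adachi's hypothesis over $\Q$, we deduce that the mixed Selmer group is cotorsion with $\mu=0$ for almost all real quadratic fields in which $2$ splits. When $a_2(E)\neq0$, we prove Adachi's cotorsion conjecture unconditionally.
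\end{abstract}

\maketitle

\section{Introduction}

Throughout, $E$ is an elliptic curve over $\Q$ whose reduction at $2$ is good and supersingular. We write $N_E$ for its conductor, $\Delta_E$ for its minimal discriminant, and $a_2\in\{0,\pm2\}$ for its trace of Frobenius at $2$. Let $M^{\cyc}$ be the cyclotomic $\Z_2$-extension of a number field $M$. Put $\Gamma:=\gal(\Q^{\cyc}/\Q)$ and $\Lambda:=\Z_2\llbracket\Gamma\rrbracket=\Z_2\llbracket T\rrbracket$.

Building on Kobayashi \cite{Kob} and Sprung \cite{Spr12}, Adachi \cite{Ada} attached a Selmer group $\sel^{\vec s}(E/M^{\cyc})$ to each choice $\vec s$ of signs $\sharp,\flat$ at the primes of $M$ above $2$. Here $M$ is $\Q$ or a real quadratic field $F$ unramified at $2$. His main theorem \cite[Theorem 1.1]{Ada} is a Kida-type formula for $F/\Q$, valid when the signs are equal and the $\mu$-invariant over $\Q$ vanishes. He also conjectured that all these Selmer groups are $\Lambda$-cotorsion \cite[Conjecture 2.21]{Ada}.

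In this paper, we allow the signs to differ, and we allow $F$ to be imaginary (the definition is unchanged). Two new difficulties arise. For mixed signs, $\gal(F/\Q)$ does not act on the Selmer group, so there is no Herbrand quotient to compute. For imaginary $F$ and $\Delta_E>0$, the vanishing of the $\mu$-invariant does not ascend from $\Q$ to $F$.

We fix some notation. Let $F=\Q(\sqrt D)$, where $D\neq1$ is square-free and $D\equiv1\pmod 4$, and let $E^D$ be the corresponding twist. Put
\[
\varepsilon:=\begin{cases}1&\text{if }D<0<\Delta_E,\\0&\text{otherwise.}\end{cases}
\]
The constant sign vector with value $\star\in\{\sharp,\flat\}$ is again denoted by $\star$. If $D\equiv1\pmod8$, there are also two mixed vectors. Their Selmer groups are conjugate, and we write $\sharp\flat$ for either one. For $M=\Q$ or $F$, let $\mu^{\vec s}(E/M)$ and $\lambda^{\vec s}(E/M)$ be the Iwasawa invariants, and put
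\[
\bl^{\vec s}(E/M):=\begin{cases}\lambda^{\vec s}(E/M)&\text{if $\sel^{\vec s}(E/M^{\cyc})$ is cotorsion and $\mu^{\vec s}(E/M)=0$},\\ \infty&\text{otherwise.}\end{cases}
\]

For a prime $w\nmid2$ of $M^{\cyc}$, put $r_w:=\corank_{\Z_2}E(M^{\cyc}_w)[2^\infty]$. Thus $r_w=2$ if $E$ has good reduction at $w$ and $E(M^{\cyc}_w)[2]\ne0$, $r_w=1$ if the reduction is multiplicative, and $r_w=0$ otherwise. We put
\[
\delta(E,F):=\sum_{w\mid D}(2r_v-r_w),\qquad
\tau(E):=\sum_{v\mid N_E}\bigl(\dim_{\F_2}E(\Q^{\cyc}_v)[2]-r_v\bigr),
\]
where $w$ denotes a prime of $F^{\cyc}$, and $v$ a prime of $\Q^{\cyc}$, lying below $w$ in the first sum. The integer $\delta(E,F)$ is the total local term in Adachi's formula.

If $\Delta_E>0$, let $K$ be the totally real cubic field generated by a point of order $2$ of $E$. Let $\fX_K$ be the Galois group of the maximal totally real abelian pro-$2$ extension of $K^{\cyc}$ unramified outside $2$, and put $\bl_K:=\dim_{\F_2}\fX_K/2\fX_K$. Iwasawa's $\mu=0$ conjecture predicts that $\bl_K<\infty$. Finally, $\ord$ is the $T$-adic valuation of $\F_2((T))$, with $\ord(0)=\infty$.

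\begin{thm}[Theorems \ref{thm:equal}, \ref{thm:mixed0} and \ref{thm:mixed1}]\label{main}
Let $F=\Q(\sqrt D)$ be any quadratic field in which $2$ is unramified.
\begin{enumerate}
\item For $\star\in\{\sharp,\flat\}$, the groups $\sel^\star(E/\Q^{\cyc})$ and $\sel^\star(E/F^{\cyc})$ are cotorsion, and
\begin{equation}\label{eq:additive}
\begin{aligned}
\lambda^\star(E/F)&=\lambda^\star(E/\Q)+\lambda^\star(E^D/\Q),\\
\mu^\star(E/F)&=\mu^\star(E/\Q)+\mu^\star(E^D/\Q)+\varepsilon.
\end{aligned}
\end{equation}
If $\varepsilon=0$, then
\begin{equation}\label{eq:kida}
\bl^\star(E/F)=2\bl^\star(E/\Q)+\delta(E,F).
\end{equation}
\item There are elements $h_\ell\in\F_2((T))$, indexed by the primes $\ell$ and independent of $F$, such that if $D\equiv1\pmod8$ and $\varepsilon=0$, then
\begin{equation}\label{eq:mixed0}
\bl^{\sharp\flat}(E/F)=1+\ord\Bigl(\sum_{\ell\mid 2D}h_\ell\Bigr)+\delta(E,F).
\end{equation}
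\item If $D\equiv1\pmod8$ and $\varepsilon=1$, then
\begin{equation}\label{eq:mixed1}
\bl^{\sharp\flat}(E/F)=1+2\bl_K+2\tau(E)+\delta(E,F).
\end{equation}
\end{enumerate}
\end{thm}

Adachi's theorem is the case of \eqref{eq:kida} in which $D>0$ and $\bl^\star(E/\Q)<\infty$. When $\varepsilon=1$, the $\mu$-invariant is always positive for equal signs, whereas for mixed signs $\mu=0$ is equivalent to Iwasawa's conjecture for $\fX_K$. The $h_\ell$ are local heights. We have $1+\ord h_2=\bl^\sharp(E/\Q)+\bl^\flat(E/\Q)$, and for $\ell\nmid2N_E$ the element $h_\ell$ is the value of the explicit function \eqref{eq:h} at a Frobenius element.

Kida-type formulae for ordinary elliptic curves are due to Hachimori--Matsuno \cite{HM} and, at $p=2$, to Matsuno \cite{Mat}. At odd supersingular primes they were proved in \cite{PW,HL,Lim22,Kata,FM}. As far as we know, in all earlier formulae the signs are pulled back from the base field. The next theorem shows that the height term in \eqref{eq:mixed0} cannot be replaced by a constant, and that it is almost always finite. Let $\cD$ be the set of square-free $D\ne1$ with $D\equiv1\pmod8$ and $\varepsilon=0$, ordered by $|D|$.

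\begin{thm}[\S\ref{sec:dist}]\label{main:dist}
Assume that $\mu^\star(E/\Q)=0$ for at least one sign $\star$. For $D\in\cD$, put $\nu(D):=\bl^{\sharp\flat}(E/F)-\delta(E,F)$.
\begin{enumerate}
\item For every $n\in\Z$, we have $\nu(D)\le n$ on a subset of $\cD$ of density one. In particular, $\sel^{\sharp\flat}(E/F^{\cyc})$ is cotorsion with $\mu=0$ for almost all $D\in\cD$.
\item The primes $\ell\in\cD$ with $\nu(\ell)=\infty$ have density zero among all primes.
\item Every finite value of $\nu$ is odd, and every odd integer equals $\nu(D)$ for infinitely many positive $D\in\cD$.
\end{enumerate}
\end{thm}

Cotorsion for mixed signs does not follow directly from the non-vanishing of twisted $L$-values, and it is usually taken as a hypothesis (see, for example, \cite[\S7]{Lim26}). For $a_2\ne0$ we prove it for every $F$.

\begin{thm}[Theorems \ref{thm:cotorsion} and \ref{thm:equal}]\label{main:cot}
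If $a_2\neq0$, then $\sel^{\vec s}(E/M^{\cyc})$ is cotorsion for every $\vec s$, both for $M=\Q$ and for every quadratic field $M$ unramified at $2$. In particular, \cite[Conjecture 2.21]{Ada} holds when $a_2\ne0$.
\end{thm}

We also extend the twist formula \cite[Theorem 1.3]{Ada} to all $D$ with $\varepsilon=0$, without assuming that $N_E$ is square-free; see \eqref{eq:twist}. It can fail when $\varepsilon=1$, and Theorem \ref{thm:negative} gives a relation that replaces it.

Our use of imprimitive Selmer groups modulo $2$ follows Greenberg--Vatsal \cite{GV} and Pollack--Weston \cite{PW}. The effect of real places on $2$-adic $\mu$-invariants was observed by Greenberg \cite{Gre}. The cochains defining $h_\ell$ are analogues, with coefficients in $E[2]\otimes\F_2((T))$, of those used by Smith \cite{Smi} and Morgan \cite[\S3]{Mor} to study Cassels--Tate pairings under quadratic twists. The proof of Theorem \ref{main:cot} compares leading and sub-leading coefficients by means of a functional equation, as in \cite{Bia,DS}.

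\begin{rem}
One would like to know that $\bl^{\sharp\flat}(E/F)<\infty$ for every $F$. We do not prove this. By Theorem \ref{main}, it amounts to the non-vanishing of every sum in \eqref{eq:mixed0}, together with Iwasawa's conjecture for $\fX_K$ when $\Delta_E>0$. For $a_2=0$ and mixed signs, we prove Adachi's conjecture only for almost all $F$, and only under the hypothesis of Theorem \ref{main:dist}.
\end{rem}

\subsection*{Organization of the paper}
In \S\ref{sec:selmer}, we describe the Selmer groups modulo $2$ and study cotorsion. In \S\ref{sec:kida}, we prove Theorem \ref{main}. In \S\ref{sec:dist}, we study the distribution of the local heights. In \S\ref{sec:example}, we give an example.

\section{Doubly-signed Selmer groups modulo $2$}\label{sec:selmer}

\subsection{Galois cohomology}\label{ss:coh}
Let $M=\Q$ or $F$. Let $\Sigma$ be a finite set of places of $\Q$ containing $\infty$, the primes dividing $2N_E$ and, whenever $F$ is under discussion, those dividing $D$. We write $H^i(M,-)$ for the continuous cohomology of $\gal(\Q_\Sigma/M)$. Sums over places $v$ of $M$ are restricted to places above $\Sigma$, and $x_v$ is the localization of a class $x$.

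Write $T=\gamma-1$, with $\gamma\in\Gamma$ as in \cite[\S2.3]{Ada}, and let $\iota$ be the involution $\gamma\mapsto\gamma^{-1}$. Put $\Omega:=\F_2\llbracket T\rrbracket$ and $\cK:=\F_2((T))$. The fixed field of $\iota$ is $\cK^+=\F_2((\gamma+\gamma^{-1}))$, whose value group is $2\Z$. We put
\[
\bT:=T_2E\otimes\Lambda,\quad \bA:=\Hom_{\mathrm{cont}}(\bT,\mu_{2^\infty}),\quad \oT:=\bT/2,\quad\oA:=\bA[2],\quad V:=\oT\otimes_\Omega\cK,
\]
where the Galois group acts on $\Lambda$ by the inverse of the tautological character. By Shapiro's lemma, the cohomology of $\bT$ is Iwasawa cohomology, and that of $\bA$ is the cohomology of $E[2^\infty]$ over $M^{\cyc}$. The Weil pairing $e:E[2]\times E[2]\to\F_2$ gives a Galois-invariant Hermitian form on $V$:
\[
\langle x\otimes f,\,y\otimes g\rangle:=e(x,y)fg^\iota.
\]

\emph{Primes above $2$.} The decomposition group at $2$ maps onto $\mathrm{GL}(E[2])\cong S_3$, and the inertia group onto $A_3$ \cite[Proposition 12]{Ser}. Thus $E[2]$ has no non-zero invariants over $M$, or over $M_v$ for $v\mid2$. It follows that $H^1(M,\oA)=H^1(M,\bA)[2]$, and that $H^1(M,\bT)$ and $H^1(M,\oT)$ are torsion-free over $\Lambda$ and $\Omega$, respectively. For $v\mid 2$, local duality gives $H^1(M_v,\bT)/I=H^1(M_v,\bT/I)$ for every ideal $I\subset\Lambda$. The $\Omega$-module $\oH:=H^1(\Q_2,\oT)$ is free of rank two. The cup product gives a Hermitian form $\langle\ ,\ \rangle_2:\oH\times\oH\to\Omega$. It is perfect, because it reduces modulo $T$ to the Tate pairing.

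\emph{Odd primes.} Let $w\nmid2$ be a prime of $M^{\cyc}$ above a prime $v$ of $M$. The absolute Galois group of $M^{\cyc}_w$ is an extension of $\Z_2$ by a group of order prime to $2$. Hence $H^0$ and $H^1$ of a $2$-primary module are the kernel and cokernel of one endomorphism, and $H^2$ vanishes. Consequently
\[
H^1(M^{\cyc}_w,E[2^\infty])\cong(\Q_2/\Z_2)^{r_w},\qquad \dim H^1(M^{\cyc}_w,E[2])=\dim E(M^{\cyc}_w)[2],
\]
and $H^i(M_v,V)=0$ for all $i$. Let $r(E/M)$ be the sum of the $r_w$ over the odd primes above $\Sigma$. Since odd primes of $\Q^{\cyc}$ not dividing $D$ split in $F^{\cyc}$, we have
\begin{equation}\label{eq:r}
r(E/\Q)+r(E^D/\Q)=r(E/F)=2r(E/\Q)-\delta(E,F).
\end{equation}

\emph{Real places.} If $\Delta_E<0$, then $T_2E$ is free over $\Z_2[G_\R]$, and the cohomology over $\R$ of all our modules vanishes in positive degrees. If $\Delta_E>0$, then $T_2E$ is the direct sum of its two eigenlattices for complex conjugation. Their reductions give a basis $e^+,e^-$ of $E[2]$. In this case $H^1(\R,\oT)=\oT$, and $H^1(\R,\bT)$ maps isomorphically onto $\Omega e^-$. Let $\rho_M$ be the number of real places of $M$ if $\Delta_E>0$, and let $\rho_M=0$ otherwise.

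\subsection{The chromatic local conditions}
Let $k$ be $\Q_2$ or its unramified quadratic extension. Put $R_0:=\Z_2[\gal(k(\mu_4)/\Q_2)]$ and $R:=R_0\llbracket T\rrbracket$. The $R$-module $H^1_{\mathrm{Iw}}(k(\mu_{2^\infty}),T_2E)$ is free of rank two, and corestriction identifies its coinvariants under $\gal(k(\mu_4)/k)$ with $H^1(k,\bT)$ (cf.\ \cite[proof of Lemma 3.13]{Ada}). The Coleman map $\col=(\col^\sharp,\col^\flat)$ is an $R$-linear map from this module to $R^{\oplus2}$. We use the same symbol for the map induced on coinvariants. Put
\[
X:=\gamma^{-1}-1,\qquad C_j:=\begin{pmatrix}a_2&1\\-1-(1+X)^{2^{j-1}}&0\end{pmatrix},\qquad C:=\begin{pmatrix}a_2&1\\-2&0\end{pmatrix}.
\]
We use the following facts from \cite{Spr12} and \cite{Ada}.
\begin{itemize}
\item[(C1)] The image of $\col$ is $\{(x,y)\mid x+cy\in TR\}$. Here $c\in R_0$ is a unit multiple of $2$ if $a_2\ne0$, and of twice the norm element of $\gal(k(\mu_4)/k)$ if $a_2=0$ \cite[proofs of Propositions 2.27, 2.28]{Ada}.
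\item[(C2)] Corestriction maps $\Ker\col^\star$ over $k$ onto $\Ker\col^\star$ over $\Q_2$ \cite[proof of Proposition 3.4]{Ada}.
\item[(C3)] For $k=\Q_2(\sqrt D)$, the isomorphism $E\cong E^D$ over $k$ identifies the kernels of $\col^\star$. If $k=\Q_2$, it identifies the two maps $\col$ up to a scalar in $\Z_2^\times$. (See \cite[proof of Theorem 3.15]{Ada}. That part of the proof is local at $2$, and uses neither $N_E$ nor the sign of $D$.)
\item[(C4)] If $x\in H^1(\Q_2,\bT)$ projects to a Kummer class in the $n$-th layer, then $\col(x)C_1\cdots C_n\equiv0\pmod{\gamma^{2^n}-1}$. Indeed, this vector is built from the pairings of $x$ with local points \cite[\S2.2 and proof of Lemma 2.22]{Ada}.
\end{itemize}

Let $\cN_k^\star\subset H^1(k,\bT)$ be the image of $\Ker\col^\star$, and put $\cN^{\vec s}_M:=\bigoplus_{v\mid2}\cN^{s_v}_{M_v}$. Since restriction and corestriction are adjoint, \cite[Definition 2.18]{Ada} reads
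\[
\sel^{\vec s}(E/M^{\cyc})=\Ker\Bigl(H^1(M,\bA)\longrightarrow J^{\vec s}:=(\cN_M^{\vec s})^\vee\oplus\bigoplus_{v\nmid2}H^1(M_v,\bA)\Bigr).
\]
Here $^\vee$ is the Pontryagin dual, and the real places are included in the sum.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item The module $\cN_k^\star$ is free of rank one over $\Lambda[\gal(k/\Q_2)]$, and $\cN^\star_k/2$ injects into $H^1(k,\oT)$.
\item There is a basis $e_1,e_2$ of $\oH$ such that $\cN^\star_{\Q_2}/2=\Omega b_\star$, where $b_\flat:=e_1$ and $b_\sharp:=Te_2$.
\item We have $\langle b_\sharp,b_\sharp\rangle_2=\langle b_\flat,b_\flat\rangle_2=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By (C1), the image of $\col$ is free of rank two. So the source has a basis $e_1,e_2$ with $\col(e_1)=(T,0)$ and $\col(e_2)=(-c,1)$. Then $\Ker\col^\flat=Re_1$ and $\Ker\col^\sharp=\{xe_1+ye_2\mid xT=yc\}$. In $\Lambda[\gal(k/\Q_2)]$, the element $c$ becomes a unit multiple of $2$ or $4$, so $T,c$ is a regular sequence. Therefore $\cN_k^\flat$ and $\cN_k^\sharp$ are generated by $e_1$ and $ce_1+Te_2$, respectively. This gives (1) and (2).

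For (3), identify $\oH/T^{2^n}$ with the cohomology of $E[2]$ over the $n$-th layer of $\Q_2^{\cyc}$. The Kummer image is an isotropic $\Omega$-submodule of dimension $2^n$ over $\F_2$. By (C4), it lies in the kernel of $x\mapsto\col(x)C_1\cdots C_n$ modulo $(2,T^{2^n})$. The determinant of this map over $\Omega$ has valuation $1+(2^n-1)$, so the kernel equals the Kummer image.

Modulo $2$, the matrix $C_1\cdots C_n$ is monomial. The non-zero entry of its first row has valuation $\sum_{j\text{ even}}2^{j-1}$, and that of its second row has valuation $\sum_{j\text{ odd}}2^{j-1}$, where $1\le j\le n$. Moreover, $\col(b_\flat)=(T,0)$ and $\col(b_\sharp)=(0,T)$. Put $m:=\lceil2^n/3\rceil$. It follows that the Kummer image contains $T^mb_\flat$ for even $n$, and $T^mb_\sharp$ for odd $n$. Thus $\ord\langle b_\star,b_\star\rangle_2\ge2^n-2m$ for infinitely many $n$.
\end{proof}

Determinants on $\oH\otimes\cK$ will be taken in the basis $e_1,e_2$. In particular, $\det(b_\sharp,b_\flat)=T$.

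\subsection{Global duality}
Let $\cL=(\cL_v)$ be a family of $\Omega$-submodules $\cL_v\subset H^1(M_v,\oT)$. Let $S(\cL)\subset H^1(M,\oA)$ consist of the classes orthogonal to every $\cL_v$, and let $\check S(\cL)\subset H^1(M,\oT)$ consist of the classes that localize into every $\cL_v$. Poitou--Tate duality \cite[(8.6.10)]{NSW} gives an exact sequence
\begin{equation}\label{eq:PT}
0\to S(\cL)\to H^1(M,\oA)\xrightarrow{\alpha}\bigoplus_v\cL_v^\vee\to\check S(\cL)^\vee\to H^2(M,\oA)\xrightarrow{\beta}\bigoplus_{v\mid\infty}H^2(M_v,\oA)\to0.
\end{equation}
By the global Euler characteristic formula \cite[(8.7.4)]{NSW}, the $\Omega$-coranks of $H^1(M,\oA)$ and $H^2(M,\oA)$ differ by $[M:\Q]-\rho_M$. The last term of \eqref{eq:PT} has corank $2\rho_M$. Hence
\begin{equation}\label{eq:ranks}
\corank_\Omega S(\cL)-\rank_\Omega\check S(\cL)=[M:\Q]+\rho_M-\sum_v\rank_\Omega\cL_v.
\end{equation}
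We call $\cL$ \emph{balanced} if the right-hand side is zero.

\begin{lem}\label{lem:PT}
\begin{enumerate}
\item For balanced $\cL$, the following are equivalent: $S(\cL)$ is finite; $\check S(\cL)=0$; $\alpha$ is surjective and $\beta$ is injective.
\item The group $\sel^{\vec s}(E/M^{\cyc})$ is cotorsion if and only if no non-zero class of $H^1(M,\bT)$ localizes into $\cN_M^{\vec s}$. In that case $H^1(M,\bA)\to J^{\vec s}$ is surjective, and $H^2(M,\bA)\to\bigoplus_{v\mid\infty}H^2(M_v,\bA)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:PT} and \eqref{eq:ranks}, since $\check S(\cL)$ is torsion-free. The same argument applies to $\bT$ and $\bA$ over $\Lambda$. There the terms at places $v\nmid2$ have corank zero, while $\rank\cN_M^{\vec s}$ and $\corank H^1(M,\bA)-\corank H^2(M,\bA)$ both equal $[M:\Q]$.
\end{proof}

Define a balanced family $\cL^{\vec s}$ by taking $\cN^{s_v}_{M_v}/2$ for $v\mid2$, and $H^1(M_v,\bT)/2$ for $v\nmid2$. By Lemma \ref{lem:local} (1), we have $\bigoplus_v(\cL^{\vec s}_v)^\vee=J^{\vec s}[2]$ and $S(\cL^{\vec s})=\sel^{\vec s}(E/M^{\cyc})[2]$. Let $S_\Sigma^{\vec s}(E/M)$ be the larger group obtained by dropping the conditions at the odd primes above $\Sigma$.

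\begin{prop}\label{prop:dim}
We have $\dim_{\F_2}S(\cL^{\vec s})=\bl^{\vec s}(E/M)$ and $\dim_{\F_2}S^{\vec s}_\Sigma(E/M)=\bl^{\vec s}(E/M)+r(E/M)$.
\end{prop}

\begin{proof}
By Nakayama's lemma, $S(\cL^{\vec s})$ is finite exactly when $\bl^{\vec s}(E/M)$ is finite. Assume that this is so, and let $x$ belong to the Selmer group. The Bockstein of $x$ in $H^2(M,\oA)$ is trivial at the real places, so it vanishes by Lemma \ref{lem:PT} (1). Thus $x=2y$, and $y$ maps into $J^{\vec s}[2]$. Since $\alpha$ is surjective, we can move $y$ into the Selmer group by adding a class from $H^1(M,\oA)$. The Selmer group is therefore divisible, which proves the first formula. The second follows from the surjectivity of $\alpha$.
\end{proof}

\subsection{Cotorsion}
The module $H^1(\Q,\bT)$ has rank one \cite[Theorem 12.4]{Kato}. Let $g=(g_\sharp,g_\flat)\in\Lambda[1/2]^{\oplus 2}$ be the image of Kato's zeta element under $\col$. By \cite[Theorem 6.12]{Spr12}, in the form given in \cite[proof of Lemma 2.25]{Ada}, the row vector $g\Log$ is the pair of $2$-adic $L$-functions attached to the two roots of the Hecke polynomial. Here
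\[
\Log:=\Bigl(\lim_{n\to\infty}C_1\cdots C_nC^{-n}\Bigr)B,
\]
where $B$ is a constant invertible matrix and the limit converges on the open unit disc \cite[Lemma 4.4]{Spr17}. We have $g\ne0$ by Rohrlich's theorem \cite{Roh}. Under $\iota$, both $L$-functions are multiplied by the same factor $\pm(1+X)^b$, with $b\in\Z_2$ \cite[Chapter I, \S17]{MTT}.

\begin{thm}\label{thm:cotorsion}
The group $\sel^\star(E/\Q^{\cyc})$ is cotorsion for both signs. If $a_2\ne0$ and $D\equiv1\pmod8$, then $\sel^{\sharp\flat}(E/F^{\cyc})$ is cotorsion.
\end{thm}

\begin{proof}
For $a_2=0$, the first assertion is \cite[Theorem 2.23]{Ada}. Suppose that $a:=a_2\neq0$. By Lemma \ref{lem:PT} (2), the first assertion means that $g_\sharp g_\flat\ne0$.

For the second, note that $a_2(E^D)=a$, and let $g'$ be the analogue of $g$ for $E^D$. Over the fraction field of $\Lambda$, the zeta elements of $E$ and $E^D$ form a basis of $H^1(F,\bT)$. By (C3), their Coleman images at the two primes above $2$ are $(g,g)$ and, up to a scalar, $(g',-g')$. So the second assertion means that
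\begin{equation}\label{eq:nonzero}
g_\sharp g'_\flat+g_\flat g'_\sharp\neq0.
\end{equation}
We prove \eqref{eq:nonzero}, allowing also $g'=g$, which gives the first assertion.

Call a non-zero vector $w\in\Q_2((X))^{\oplus2}$ \emph{symmetric} if the line spanned by $w\Log$ is stable under $\iota$. By the functional equation, $g$ and $g'$ are symmetric. Let $Y:=(\frac{d}{dX}\Log)(0)\Log(0)^{-1}$. Since $C_j(0)=C$ and $(\frac{d}{dX}C_j)(0)C^{-1}=\mathrm{diag}(0,2^{j-2})$, we have
\[
Y=\sum_{j\ge0}2^{j}C^j\,\mathrm{diag}(0,\tfrac12)\,C^{-j},\qquad\text{so}\qquad Y-2CYC^{-1}=\mathrm{diag}(0,\tfrac12).
\]
This linear equation has the unique solution
\[
Y=\frac1{2(9-a^2)}\begin{pmatrix}-6&-a\\4a&a^2-3\end{pmatrix}.
\]
Let $w=w_0+w_1X+\cdots$ be symmetric, with $w_0=(x,y)\ne(0,0)$. We have $\det(w\Log,(w\Log)^\iota)=0$ and $X^\iota\equiv-X\pmod{X^2}$. The coefficient of $X$ gives $\det(w_0,w_1+w_0Y)=0$, that is,
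\begin{equation}\label{eq:jet}
2(9-a^2)\det(w_0,w_1)=a(x^2+4y^2)-(a^2+3)xy.
\end{equation}

Take $w$ to be $g$ divided by a power of $X$. If \eqref{eq:nonzero} fails, then $g'$ is proportional to $(w_\sharp,-w_\flat)$, so this vector is symmetric too. Passing from $w$ to this vector changes the signs of $\det(w_0,w_1)$ and of $xy$. Adding the two instances of \eqref{eq:jet}, we obtain $a(x^2+4y^2)=0$. This is impossible, because $-1$ is not a square in $\Q_2$.
\end{proof}

\section{Kida-type formulae}\label{sec:kida}

Write $G:=\gal(F/\Q)=\{1,\sigma\}$, and let $\chi:G\to\F_2$ be the non-trivial homomorphism.

\subsection{Equal signs}

\begin{thm}\label{thm:equal}
The group $\sel^\star(E/F^{\cyc})$ is cotorsion, and \eqref{eq:additive} holds. If $\varepsilon=0$, then \eqref{eq:kida} holds, and
\begin{equation}\label{eq:twist}
\bl^\star(E^D/\Q)=\bl^\star(E/\Q)+\delta(E,F).
\end{equation}
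\end{thm}

\begin{proof}
Let $\bA_D$ and $\cN^\star_D$ be the analogues of $\bA$ and $\cN^\star_\Q$ for $E^D$. By Lemma \ref{lem:local}, $\cN^\star_F$ is free of rank one over $\Lambda[G]$. By (C2) and (C3), the corestriction maps for $E$ and $E^D$ send it onto $\cN^\star_\Q$ and $\cN^\star_D$, respectively. The first map has kernel $(1-\sigma)\cN^\star_F$. The second, followed by restriction, is $1-\sigma$. Thus
\[
0\to\cN^\star_D\to\cN^\star_F\to\cN^\star_\Q\to0
\]
is exact. Its dual is compatible with the exact sequence
\[
0\to H^1(\Q,\bA)\to H^1(F,\bA)\to H^1(\Q,\bA_D)\xrightarrow{\partial}H^2(\Q,\bA)
\]
arising from $0\to\bA\to\Ind_F^\Q\bA\to\bA_D\to0$.

By Theorem \ref{thm:cotorsion}, the conclusions of Lemma \ref{lem:PT} (2) hold for $E$ and $E^D$ over $\Q$. In particular, the vanishing of $\partial x$ can be tested over $\R$. If $D>0$, the sequence of modules splits over $\R$, so $\partial=0$. If $D<0$, the induced module is cohomologically trivial over $\R$, so $\Ker\partial$ consists of the classes trivial at $\infty$.

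Put $P(E/M):=\Ker(H^1(M,\bA)\to(\cN_M^\star)^\vee)$. The snake lemma gives
\begin{equation}\label{eq:P}
0\to P(E/\Q)\to P(E/F)\to P(E^D/\Q)\cap\Ker\partial\to0.
\end{equation}
Hence $\sel^\star(E/F^{\cyc})$ is cotorsion. By Lemma \ref{lem:PT} (2), the invariants of $P(E/M)$ are $\lambda^\star(E/M)+r(E/M)$ and $\mu^\star(E/M)+\rho_M$. When $D<0$, intersecting $P(E^D/\Q)$ with $\Ker\partial$ preserves $\lambda$ and lowers $\mu$ by $\rho_\Q$. We have $\rho_F=2\rho_\Q$ for $D>0$, and $\rho_F=0$ for $D<0$. So \eqref{eq:additive} follows from \eqref{eq:P} and \eqref{eq:r}.

Now let $\varepsilon=0$, and identify $E[2]$ with $E^D[2]$. The two corestriction maps agree modulo $2$, so $\cN^\star_\Q/2=\cN^\star_D/2$ inside $\oH$. The real conditions also agree, because $D>0$ or $H^1(\R,\oT)=0$. Therefore $S^\star_\Sigma(E/\Q)=S^\star_\Sigma(E^D/\Q)$. Proposition \ref{prop:dim} and \eqref{eq:r} give \eqref{eq:twist}, and then \eqref{eq:additive} gives \eqref{eq:kida}.
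\end{proof}

\subsection{Mixed signs and local heights}\label{ss:heights}
In this subsection, $D\in\cD$. Let $U_M\subset H^1(M,V)$ be the space of classes that lie in $\cK e^-$ at every real place; there is no condition if $\Delta_E<0$. The cup product of two classes of $U_M$ is trivial at every place $v\nmid2$. By reciprocity,
\begin{equation}\label{eq:isotropic}
\sum_{v\mid2}\langle x_v,y_v\rangle_2=0\qquad(x,y\in U_M).
\end{equation}

Suppose first that $\bl^\sharp(E/\Q)=\bl^\flat(E/\Q)=\infty$. By Lemma \ref{lem:PT}, there are non-zero classes in $\check S(\cL^\sharp)$ and in $\check S(\cL^\flat)$. Lemma \ref{lem:local} (3) implies $\langle b_\sharp,b_\flat\rangle_2\neq0$, so by \eqref{eq:isotropic} one of these classes is trivial at $2$. Its restriction to $F$ is a non-zero element of $\check S(\cL^{\sharp\flat})$. Thus $\bl^{\sharp\flat}(E/F)=\infty$, and \eqref{eq:mixed0} holds with all $h_\ell=0$.

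\emph{For the rest of this subsection, assume that $\bl^\star(E/\Q)<\infty$ for some sign $\star$.}

\begin{lem}\label{lem:det}
The space $U_M$ has dimension $d:=[M:\Q]$, and localization at $2$ embeds it in $(\oH\otimes\cK)^{\oplus d}$. If $w_1,\dots,w_d$ is a basis of its image, there is an integer $c_M$ such that, for every $\vec s$,
\[
\bl^{\vec s}(E/M)=c_M+\ord\det\bigl(w_1,\dots,w_d,(b_{s_v})_{v\mid2}\bigr).
\]
Here $b_{s_v}$ is placed in the summand indexed by $v$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:equal}, $\bl^\star(E/M)$ is finite. Hence $\check S(\cL^\star)=0$, which gives the injectivity. Let $W$ be the dual of the group of classes in $H^1(M,\oA)$ satisfying the real conditions, and let $\phi:\oH^{\oplus d}\to W$ be dual to localization. Then
\[
S^{\vec s}_\Sigma(E/M)^\vee=W\Big/\phi\Bigl(\bigoplus_{v\mid 2}\Omega b_{s_v}\Bigr).
\]
By Lemma \ref{lem:PT}, $\phi$ is injective on $\bigoplus_v\Omega b_\star$ with finite cokernel, so $W$ has rank $d$. By Poitou--Tate duality, the kernel of $\phi\otimes\cK$ is the image of $U_M$, which therefore has dimension $d$. The length of the displayed quotient is the length of $W_{\mathrm{tors}}$ plus the valuation of the determinant of the $\phi(b_{s_v})$ in $W/W_{\mathrm{tors}}$. That determinant is a fixed non-zero multiple of the one in the statement. Now apply Proposition \ref{prop:dim}.
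\end{proof}

Let $\cG$ be the Galois group of the maximal extension of $\Q$ unramified outside $2N_E\infty$. By Lemma \ref{lem:det}, the line $U_\Q$ does not depend on $\Sigma$. Choose a cocycle $z':\cG\to\oT$ whose class spans $U_\Q$ and is not divisible by $T$. Choose $m\in\Z$ so that $z:=T^mz'$ satisfies
\begin{equation}\label{eq:normal}
\bl^s(E/\Q)=\ord\det(z_2,b_s)\qquad(s=\sharp,\flat).
\end{equation}

The group $H^2(\cG,\cK)=H^2(\cG,\F_2)\otimes\cK$ injects into the sum of the local groups, and $z\cup z$ is locally trivial everywhere by \eqref{eq:isotropic}. So there is a continuous cochain $\theta:\cG\to\cK$ with $d\theta=z\cup z$, that is,
\begin{equation}\label{eq:theta}
\theta(gg')=\theta(g)+\theta(g')+\langle z(g),gz(g')\rangle.
\end{equation}
Let $v$ be an odd prime, or the real place if $\Delta_E<0$. Fix a decomposition group $G_v$. Since $H^1(G_v,V)=0$, we can choose $y_v\in V$ with $dy_v=z|_{G_v}$. Then
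\[
\eta_v:=\theta|_{G_v}+y_v\cup z
\]
is a homomorphism $G_v\to\cK$, and it is unramified for $v\nmid N_E\infty$. We may add any homomorphism $\cG\to\cK$ to $\theta$. Using $\cK$-multiples of the quadratic characters of prime conductor $\ell\mid N_E$, we make $\eta_\ell$ unramified for every odd prime $\ell$. If $\Delta_E<0$, we then use the character of conductor $4$ to make $\eta_\infty=0$.

Write $z_2=z^\sharp+z^\flat$ with $z^s\in\cK b_s$. We define the \emph{local heights} by
\[
h_2:=\langle z^\sharp,z_2\rangle_2,\qquad h_\ell:=\eta_\ell(\mathrm{Frob}_\ell)\quad(\ell\ne2),
\]
and we put $h_D:=\sum_{\ell\mid D}h_\ell$. By Lemma \ref{lem:local} (3), $h_2=\langle z^\sharp,z^\flat\rangle_2$ and $h_2+h_2^\iota=\langle z_2,z_2\rangle_2=0$. Thus $h_2\in\cK^+$.

\begin{prop}\label{prop:height}
The image of $U_F$ at $2$ has a basis of the form $(z_2,z_2)$, $(u_2,u_2+z_2)$, where
\begin{equation}\label{eq:height}
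\langle u_2,z_2\rangle_2=h_D.
\end{equation}
Moreover, $h_D\in\cK^+$.
\end{prop}

\begin{proof}
Since $\varepsilon=0$, restriction and corestriction give an exact sequence $0\to U_\Q\to U_F\to U_\Q$. The last map is surjective by Lemma \ref{lem:det}. Choose $Z\in U_F$ with corestriction $z$. By Shapiro's lemma, $Z$ is represented by a cocycle
\[
z\otimes1+u\otimes(1+\sigma):\gal(\Q_\Sigma/\Q)\to V\otimes\F_2[G].
\]
The cocycle condition says that $du=\chi\cup z$. At a place $v$ that splits in $F$, the two localizations of $Z$ are $u_v$ and $u_v+z_v$. This gives the required basis.

The cochain $\xi:=u\cup z+\chi\cup\theta$ is a $2$-cocycle with values in $\cK$, so its local invariants sum to zero. At $2$ the character $\chi$ is trivial, and the invariant is $\langle u_2,z_2\rangle_2$. If $\Delta_E>0$, then $\chi$ is trivial at $\infty$ and $u_\infty,z_\infty\in\cK e^-$, so the invariant at $\infty$ is zero. At any other place $v$, the cochain $u+\chi\cup y_v$ is a cocycle, and so it equals $dy'$ for some $y'\in V$. Then
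\[
\xi|_{G_v}=\chi\cup\eta_v+d(y'\cup z).
\]
The invariant of $\chi\cup\eta_v$ is $h_v$ if $v$ is a prime dividing $D$, and is zero otherwise. This proves \eqref{eq:height}. Finally, \eqref{eq:isotropic} with $x=y=Z$ gives $h_D+h_D^\iota=0$.
\end{proof}

\begin{thm}\label{thm:mixed0}
For $D\in\cD$, we have $\bl^{\sharp\flat}(E/F)=1+\ord(h_2+h_D)+\delta(E,F)$.
\end{thm}

\begin{proof}
Use the basis of Proposition \ref{prop:height}. For $\vec s=(s,s')$, the determinant in Lemma \ref{lem:det} is
\begin{multline*}
\det(z_2,b_s)\det(u_2+z_2,b_{s'})+\det(u_2,b_s)\det(z_2,b_{s'})\\
=\det(z_2,b_s)\det(z_2,b_{s'})+\det(b_s,b_{s'})\det(z_2,u_2).
\end{multline*}
Taking $s=s'=\star$ and comparing with \eqref{eq:kida} and \eqref{eq:normal}, we find that $c_F=\delta(E,F)$.

Since $\det(z_2,b_\sharp)\det(z_2,b_\flat)=T\det(z_2,z^\sharp)$, the determinant for $(\sharp,\flat)$ is $T\det(z_2,z^\sharp+u_2)$. The linear forms $x\mapsto\det(z_2,x)$ and $x\mapsto\langle x,z_2\rangle_2$ both have kernel $\cK z_2$. They map $\oH$ onto the same fractional ideal, because both pairings are perfect on $\oH$. Hence they differ by a unit of $\Omega$, and the determinant is a unit multiple of $T(h_2+h_D)$.
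\end{proof}

The same computation gives $1+\ord h_2=\bl^\sharp(E/\Q)+\bl^\flat(E/\Q)$.

\subsection{Imaginary fields and positive discriminant}
In this subsection, $D<0<\Delta_E$, and no $\mu$-invariant is assumed to vanish. Let $S_\infty$ and $S_2$ be the kernels of the localization maps on $H^1(\Q,\oA)$ at $\infty$ and at $2$, respectively. Let $S^0_\infty\subset S_\infty$ and $S^0_2\subset S_2$ consist of the classes that are also trivial at all odd primes. All four groups come from balanced families.

\begin{lem}\label{lem:cubic}
We have $\dim S^0_\infty=\dim S^0_2=\bl_K$ and $\dim S_\infty=\dim S_2=\bl_K+\tau(E)+r(E/\Q)$.
\end{lem}

\begin{proof}
We have $\Ind_K^\Q\F_2\cong\F_2\oplus E[2]$, and $\Q^{\cyc}$ has no totally real quadratic extension unramified outside $2$. Hence $S^0_\infty\cong\Hom(\fX_K,\F_2)$.

Over the $n$-th layer of $\Q^{\cyc}$, consider the Selmer group of $E[2]$ with no condition at $2$, the zero condition at the real places, and the unramified condition elsewhere. By the Greenberg--Wiles formula \cite[(8.7.9)]{NSW}, it has the same dimension as its dual Selmer group: the prime above $2$ contributes $2^{n+1}$, and each of the $2^n$ real places contributes $-2$. The increasing unions over $n$ of these two groups are $S^0_\infty$ and $S^0_2$. This proves the first assertion.

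If $\bl_K$ is finite, Lemma \ref{lem:PT} (1) shows that $S_\infty/S^0_\infty$ and $S_2/S_2^0$ are both isomorphic to $\bigoplus_{\ell\ne2}H^1(\Q_\ell,\oA)$. By \S\ref{ss:coh}, this group has dimension $\tau(E)+r(E/\Q)$.
\end{proof}

\begin{thm}\label{thm:mixed1}
If $D\equiv1\pmod8$, then $\bl^{\sharp\flat}(E/F)=1+2\bl_K+2\tau(E)+\delta(E,F)$.
\end{thm}

\begin{proof}
We use the exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^i(\Q,\oA)\to H^i(F,\oA)\to H^i(\Q,\oA)\xrightarrow{\chi\cup}H^{i+1}(\Q,\oA)\to\cdots.
\end{equation}
Over $\R$, the cup product with $\chi$ is bijective in positive degrees.

Suppose that $\bl_K<\infty$. By Lemma \ref{lem:PT} (1), $H^2(\Q,\oA)$ injects into $H^2(\R,\oA)$. So \eqref{eq:les} gives
\[
0\to H^1(\Q,\oA)\to H^1(F,\oA)\to S_\infty\to0.
\]
The group $S_\Sigma^{\sharp\flat}(E/F)$ is the kernel of a map from $H^1(F,\oA)$ to $(\Omega b_\sharp\oplus\Omega b_\flat)^\vee$. On the subgroup $H^1(\Q,\oA)$, this map is the composite
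\[
H^1(\Q,\oA)\to\oH^\vee\to(\Omega b_\sharp\oplus\Omega b_\flat)^\vee.
\]
The first arrow is surjective by Lemma \ref{lem:PT} (1), and has kernel $S_2$. The second is surjective with kernel of order $2$, by Lemma \ref{lem:local} (2). Therefore
\[
\dim S^{\sharp\flat}_\Sigma(E/F)=1+\dim S_2+\dim S_\infty.
\]
The formula now follows from Lemma \ref{lem:cubic}, Proposition \ref{prop:dim} and \eqref{eq:r}.

Conversely, suppose that $\bl^{\sharp\flat}(E/F)<\infty$. Then $H^2(F,\oA)=0$ by Lemma \ref{lem:PT} (1). Hence $\chi\cup$ in \eqref{eq:les} is surjective for $i=1$ and injective for $i=2$. By Poitou--Tate duality, localization at $\infty$ is surjective on $H^2(\Q,\oA)$ and bijective on $H^3(\Q,\oA)$. It follows that localization at $\infty$ is surjective on $H^1(\Q,\oA)$ and injective on $H^2(\Q,\oA)$. By Lemma \ref{lem:PT} (1), $S_\infty$ is finite, and so $\bl_K<\infty$.
\end{proof}

The following relation takes the place of \eqref{eq:twist} when $\varepsilon=1$.

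\begin{thm}\label{thm:negative}
Let $D<0<\Delta_E$ and $D\equiv1\pmod4$. Consider the three quantities
\[
\bl^\sharp(E/\Q)+\bl^\flat(E^D/\Q),\quad \bl^\flat(E/\Q)+\bl^\sharp(E^D/\Q),\quad 1+2\bl_K+2\tau(E)+\delta(E,F).
\]
Either all three are infinite, or their minimum is attained by exactly two of them.
\end{thm}

\begin{proof}
Put $W:=H^1(\Q,\oA)^\vee$, and let $\phi:\oH\oplus\oT\to W$ be dual to localization at $2$ and $\infty$. Let $l(x,y)$ be the length of $W/(\Omega\phi(x)+\Omega\phi(y))$. Twisting by $D<0$ interchanges $e^+$ and $e^-$, so Proposition \ref{prop:dim} gives
\[
l(b_s,e^-)=\bl^s(E/\Q)+r(E/\Q),\qquad l(b_s,e^+)=\bl^s(E^D/\Q)+r(E^D/\Q).
\]
Also $l(e^+,e^-)=\dim S_\infty$ and $l(e_1,e_2)=\dim S_2$.

By \eqref{eq:ranks}, $W$ has rank at least two. If the rank is larger, all three quantities are infinite. Otherwise $l(x,y)=\dim W_{\mathrm{tors}}+\ord[x,y]$, where $[x,y]$ is the determinant of $\phi(x),\phi(y)$ in $W/W_{\mathrm{tors}}$. The Pl\"ucker relation reads
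\[
[b_\sharp,e^-][b_\flat,e^+]+[b_\flat,e^-][b_\sharp,e^+]+T[e_1,e_2][e^+,e^-]=0.
\]
By Lemma \ref{lem:cubic} and \eqref{eq:r}, the valuations of these terms are the three quantities, shifted by a common integer. The assertion follows because the residue field is $\F_2$.
\end{proof}

\section{Distribution of the mixed invariants}\label{sec:dist}

In this section, we assume that $\mu^\star(E/\Q)=0$ for some $\star$, and we keep the notation of \S\ref{ss:heights}.

\subsection{Local heights and Frobenius elements}
Let $\cG^\circ\subset\cG$ be the open set of elements with non-trivial image in $\Gamma$. For $g\in\cG^\circ$, the operator $1+g$ is invertible on $V$, and we define a continuous function by
\begin{equation}\label{eq:h}
h(g):=\theta(g)+\langle(1+g)^{-1}z(g),z(g)\rangle.
\end{equation}
For $\ell\nmid2N_E$, we have $h_\ell=h(\mathrm{Frob}_\ell)$. This holds for every choice of Frobenius element at $\ell$. Indeed, $\ell$ divides some $D\in\cD$, and the left-hand side of \eqref{eq:height} does not involve the choice of $G_\ell$.

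\begin{prop}\label{prop:mean}
Let $\psi:\cK\to\{\pm1\}$ be a continuous character that is non-trivial on $\cK^+$. Then $\psi(h_D)$ has mean value zero as $D$ runs over the elements of $\cD$ of a fixed sign.
\end{prop}

\begin{proof}
Let $\cG'$ be the kernel of the action of $\cG$ on $V$. The quadratic subfield of $\Q(E[2])$ is unramified at $2$, so $\cG/\cG'\cong S_3\times\Gamma$. The central element $\gamma$ acts on $V$ by a scalar different from $1$. Hence $H^1(\cG/\cG',V)=0$, and $z|_{\cG'}$ is a non-zero equivariant homomorphism. Its image is a compact $M_2(\Omega)$-submodule of $V$, so it equals $T^j\oT$ for some $j\in\Z$.

Write $\Tr f:=f+f^\iota$. Let $g\in\cG^\circ$ act on $V$ as a scalar $t\in\Gamma$. Let $n,n'\in\cG'$, and put $x:=z(n)$ and $x':=z(n')$. From \eqref{eq:theta} and $z(ng)=x+z(g)$, we obtain
\begin{align*}
h(nn'g)+h(ng)+h(n'g)+h(g)&=\langle x,x'\rangle+\frac{\langle x,x'\rangle+\langle x',x\rangle}{1+t}=\Tr\Bigl(\frac{\langle x',x\rangle}{1+t}\Bigr).
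\end{align*}
Here $\langle x',x\rangle$ runs over $T^{2j}\Omega$, and $t$ can be arbitrarily close to $1$. So the right-hand side runs over all of $\Tr\cK=\cK^+$.

Let $\omega$ be a Dirichlet character modulo $8$, viewed as a character of $\cG$. The product of its values at $nn'g$, $ng$, $n'g$ and $g$ is $1$. Consequently, the locally constant function $\omega\cdot(\psi\circ h)$ takes the value $-1$ somewhere on $\cG^\circ$. By Chebotarev's theorem, $\omega(\ell)\psi(h_\ell)=-1$ on a set of primes of positive lower density.

By Wirsing's theorem \cite{Wir}, a multiplicative function $f$ with values in $[-1,1]$ has mean value zero if $\sum_\ell(1-f(\ell))/\ell$ diverges. We apply this to the function supported on odd square-free integers with $f(\ell)=\omega(\ell)\psi(h_\ell)$. Taking a linear combination over $\omega$ isolates the class of $|D|$ modulo $8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:dist}]
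By Theorem \ref{thm:mixed0}, $\nu(D)=1+\ord(h_2+h_D)$.

(1) The image of $\cK^+$ in $\cK/T^n\Omega$ is infinite. So for every $i$ there is an additive map $\pi:\cK\to\F_2^{\,i}$ that kills $T^n\Omega$ and is surjective on $\cK^+$. By Proposition \ref{prop:mean}, the elements $\pi(h_D)$ are equidistributed. If $\nu(D)>n$, then $\pi(h_D)=\pi(h_2)$. Such $D$ therefore have upper density at most $2^{-i}$, for every $i$.

(2) Let $n,n',x,x'$ be as in the preceding proof. By \eqref{eq:theta}, we have $h(nn'g)=h(n'ng)+\Tr\langle x,x'\rangle$ for all $g\in\cG^\circ$. Thus left translation by the commutator of $n$ and $n'$ adds $\Tr\langle x,x'\rangle$ to $h$. This quantity takes infinitely many values, so the set $h^{-1}(h_2)$ has infinitely many disjoint translates. Its union with $\cG\setminus\cG^\circ$ is then a closed set of Haar measure zero. The assertion follows from Chebotarev's theorem.

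(3) Since $h_2+h_D\in\cK^+$, its valuation is even or infinite. The elements $h_D$ with $D>0$, together with $0$, form a subgroup of $\cK^+$. By Proposition \ref{prop:mean} and Pontryagin duality, this subgroup is dense in $\cK^+$. Hence each of the non-empty open sets $\{f\in\cK^+\mid\ord(h_2+f)=2i\}$ contains infinitely many of these $h_D$.
\end{proof}

\subsection{An explicit family}
For an odd prime $\ell$, let $2^{n_\ell}$ be the exact power of $2$ dividing $(\ell^2-1)/8$.

\begin{prop}
There are a quartic field $Q$ and integers $m,n_0$, depending only on $E$, with the following property. Suppose that $D\in\cD$ has a prime factor $\ell\nmid N_E$ that is inert in $Q$, with $n_\ell\ge n_0$ and $n_\ell>n_q$ for every other prime $q\mid D$. Then
\[
\bl^{\sharp\flat}(E/F)=2m+1+\delta(E,F)-2^{n_\ell+1}.
\]
\end{prop}

\begin{proof}
Recall that $z=T^mz'$. The reduction $\bar z'$ of $z'$ modulo $T$ is non-zero in $H^1(\cG,E[2])$. So the affine action $x\mapsto gx+\bar z'(g)$ on $E[2]$ has no fixed point, and its image is $S_4$. Let $Q$ be the corresponding quartic field.

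A Frobenius element $g$ at $q\nmid2N_E$ acts on $V$ as $\bar g\otimes t$, with $\ord(1+t)=2^{n_q}$. Its determinant $\det(1+g)$ is $(1+t)^2$ or a unit. Hence the second term of \eqref{eq:h} has valuation at least $2m-2^{n_q+1}$. If $q$ is inert in $Q$, then $\bar g$ is a transposition that does not fix $x:=\bar z'(g)$. In that case $(1+g)^{-1}=(1+g)/(1+t)^2$ and $e(x+\bar gx,x)=1$, so the bound is attained.

The function $\theta$ is bounded, and only finitely many primes divide $2N_E$. For large $n_0$, we conclude that $\ord(h_2+h_D)=2m-2^{n_\ell+1}$.
\end{proof}

For $D=\ell$ we have $\delta(E,F)=2^{n_\ell+1}$. Along these primes the mixed invariant therefore equals $2m+1$, while the invariant $\lambda^\star(E/F)$ for equal signs tends to infinity with $n_\ell$.

\section{An example}\label{sec:example}

Suppose that $\Delta_E>0$ and that $K$ has odd narrow class number. A $\Gamma$-invariant element of $S^0_2$ descends to a class in $H^1(\Q,E[2])$ that is unramified at every finite prime. Such a class gives a quadratic character of the narrow class group of $K$, so it is zero. Hence $\bl_K=0$ by Lemma \ref{lem:cubic}. By Theorem \ref{thm:negative}, the hypothesis of Theorem \ref{main:dist} then holds automatically.

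Let $E$ be the curve $y^2+y=x^3-x$, which has rank one, $N_E=\Delta_E=37$ and $\tau(E)=0$. Here $K=\Q(\vartheta)$ with $\vartheta^3-4\vartheta+2=0$. This field has discriminant $148$, and its class number is one by Minkowski's bound. The units $-1$, $\vartheta-1$ and $2\vartheta-1$ have independent signatures, so its narrow class number is one. Thus, for every imaginary quadratic field $F$ in which $2$ splits, we have unconditionally
\[
\mu^{\sharp\flat}(E/F)=0,\qquad\lambda^{\sharp\flat}(E/F)=1+\delta(E,F),\qquad\mu^\sharp(E/F)\ge1,\qquad\mu^\flat(E/F)\ge1.
\]

Now take $D=-7$. The reduction of $E$ has $9$ points over $\F_7$, so $\delta(E,F)=0$, and the third quantity in Theorem \ref{thm:negative} is $1$. Both $\bl^\sharp(E/\Q)$ and $\bl^\flat(E/\Q)$ are at least the rank of $E$ \cite[Proposition 4.2]{Ada}. Also $\bl^\sharp(E^{-7}/\Q)\ge1$: if it is finite, then by Lemma \ref{lem:PT} (1), replacing $\Omega b_\sharp$ by $\Omega e_2$ cuts out a subgroup of index $2$ in $S(\cL^\sharp)$. Theorem \ref{thm:negative} now forces
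\[
\bl^\sharp(E/\Q)=1,\qquad\bl^\flat(E^{-7}/\Q)=0.
\]
In particular, \eqref{eq:twist} fails for this twist and the sign $\flat$, so the condition $\varepsilon=0$ there cannot be dropped.

\end{document}
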